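# A short proof of the Ancona–Ottaviani theorem on tensors of boundary format

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancona and Ottaviani described the non-stable points and the connected stabilizers among nondegenerate tensors of boundary format. We deduce these results, for any number of factors, from one min–max lemma: an additive degree function on such a tensor takes its values in arithmetic progressions. The proof uses no vector bundles, lattice-path counting or induction. Independently, we give a short proof of their theorem on the scheme of unstable hyperplanes of a Steiner bundle.

## 1. The theorem

We work over $\mathbb C$. Let $p\ge2$, let $k_1,\dots,k_p\ge1$, and put $k_0=k_1+\dots+k_p$. Let $E_j$ be a vector space of dimension $k_j+1$. A *tensor of boundary format* is a multilinear map
$$A:E_1\times\dots\times E_p\to E_0,$$
which we write as a product $v_1\cdots v_p$. The group $G=SL(E_0)\times\dots\times SL(E_p)$ acts on these tensors.

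In the notation of [AO], $V_0=E_0$ and $V_j=E_j^*$ for $j\ge 1$. Our numerical assumptions discard only one-dimensional factors and ordinary square matrices.

Given bases $e^j_0,\dots,e^j_{k_j}$ of the spaces $E_j$, write
$$e^1_{i_1}\cdots e^p_{i_p}=\sum_s a_{s,i}\,e^0_s,\qquad i=(i_1,\dots,i_p),\qquad |i|=i_1+\dots+i_p.$$
The tensor $A$ is

- *triangulable* if, in some bases, $a_{s,i}=0$ for $s>|i|$;
- *diagonalizable* if, in some bases, $a_{s,i}=0$ for $s\ne|i|$;
- *an identity* if, in some bases, $e^1_{i_1}\cdots e^p_{i_p}=e^0_{|i|}$ for all $i$.

A *principal $SL_2$* is the image of the homomorphism $SL_2\to G$ given by a choice of isomorphisms $E_j\cong \mathrm{Sym}^{k_j}\mathbb C^2$. (This image is $PGL_2$ when all the $k_j$ are even.) An identity is the multiplication of binary forms, so it is fixed by a principal $SL_2$.

**Theorem 1.** *Suppose that the hyperdeterminant $\operatorname{Det}A$ is nonzero. Let $H$ be the identity component of the stabilizer in $G$ of the projective point $[A]$.*

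*(a) $[A]$ is not stable if and only if $A$ is triangulable.*

*(b) $H$ contains a copy of $\mathbb C^*$ if and only if $A$ is diagonalizable.*

*(c) $H$ is contained in a principal $SL_2$. If $A$ is an identity, then $H$ is a principal $SL_2$. Otherwise $H$ is trivial or isomorphic to $\mathbb C$ or $\mathbb C^*$.*

### Previous proofs

Ancona and Ottaviani proved (a), (b), and the case $p=2$ of (c) [AO, Theorems 2.4–2.6]. For (a), they obtain inequalities between weights from a theorem on degeneracy loci. They turn these into equalities by averaging over lattice paths (the "Tom Thumb lemma").

Their proof of (c) is much longer. It uses unstable hyperplanes of Steiner bundles, Vallès's characterization of Schwarzenberger bundles [V1], and several inductions by elementary transformations. Dionisi [D] proved (c) for all $p$ by extending that method to products of projective spaces.

Vallès [V2] gave a short proof of one special case: a nondegenerate $SL_2$-invariant tensor is an identity. His argument uses highest weight vectors and the bound in Lemma 2 below. It assumes that the $SL_2$-action is given.

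### What is new

The statement is known, and the contribution is the proof in §§2–3. It rests on two observations.

1. For a tensor *fixed* by a one-parameter subgroup, the weight inequalities hold in both directions. Passing to a limit therefore removes the lattice-path argument.
2. The same inequalities apply to *unipotent* one-parameter subgroups, and force a single Jordan block on each $E_j$. This removes all the bundle theory from (c).

One of the two inequalities in Lemma 3, and the last step of that lemma, correspond to [AO, Lemmas 2.9 and 2.10]. Both are proved here. No result of [AO], [D], [V1] or [V2] is assumed.

Section 4 treats unstable hyperplanes, and §5 shows that every case in (c) occurs. Neither section is needed for Theorem 1.

### Standard facts used

**(F1)** $\operatorname{Det}$ is a nonconstant homogeneous $G$-invariant polynomial. One has $\operatorname{Det}A\ne0$ if and only if every product $v_1\cdots v_p$ of nonzero vectors is nonzero [GKZ, Ch. 14, Proposition 1.4 and Theorem 3.1]. We then call $A$ *nondegenerate*.

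**(F2)** (Hilbert–Mumford.) $[A]$ is not stable if and only if $\lim_{t\to\infty}\lambda(t)A$ exists for some nontrivial one-parameter subgroup $\lambda:\mathbb C^*\to G$ [MFK, Theorem 2.1].

**(F3)** A Borel subgroup of a connected linear algebraic group $H$ has the form $B=T\ltimes U$, with $T$ a torus and $U$ unipotent. The dimension of $H/B$ is the number of positive roots of the reductive quotient of $H$ [B, §§10–14]. In particular $\dim H/B\le\dim U$, and $H=B$ if $T$ or $U$ is trivial.

## 2. Additive degrees

Throughout this section $A$ is nondegenerate. The first lemma is classical and is usually attributed to Hopf.

**Lemma 2.** *For $1\le j\le p$, let $L_j\subset E_j$ be a subspace of dimension $d_j+1\geq 1$. Every subspace $L_0\subset E_0$ of codimension at most $\sum d_j$ contains a nonzero product $v_1\cdots v_p$ with $v_j\in L_j$. Consequently, the span $L_1\cdots L_p$ of all products has dimension at least $1+\sum d_j$.*

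*Proof.* The condition $v_1\cdots v_p\in L_0$ imposes at most $\sum d_j$ linear equations on the Segre variety $\prod\mathbb P(L_j)$. This variety is projective of dimension $\sum d_j$, so there is a solution. The product is nonzero by nondegeneracy. If $\dim L_1\cdots L_p\le\sum d_j$, taking $L_0$ to be a complement of this span gives a contradiction. ∎

Suppose each $E_j$ has a basis $e^j_0,\dots,e^j_{k_j}$ with integer *weights* $w_j(0)\le\dots\le w_j(k_j)$. The *degree* of a nonzero vector is the largest weight of a basis vector occurring in it.

**Lemma 3.** *Suppose that $\deg(v_1\cdots v_p)=\sum\deg v_j$ for all nonzero $v_1,\dots,v_p$. Then there is an integer $d\ge0$ such that*
$$w_j(r)=w_j(0)+dr\qquad(0\le j\le p,\ \ 0\le r\le k_j).$$

*Proof.* Put $L_j^-(r)=\langle e^j_0,\dots,e^j_r\rangle$ and $L_j^+(r)=\langle e^j_r,\dots,e^j_{k_j}\rangle$. Nonzero vectors have degree at most $w_j(r)$ in the first space, and at least $w_j(r)$ in the second.

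Fix $i=(i_1,\dots,i_p)$. The space $L_0^+(|i|)$ has codimension $|i|$. By Lemma 2 it contains a nonzero product of vectors from the spaces $L_j^-(i_j)$. Hence $w_0(|i|)\le\sum w_j(i_j)$.

The space $L_0^-(|i|)$ has codimension $\sum(k_j-i_j)$. It therefore contains a nonzero product of vectors from the spaces $L_j^+(i_j)$, which gives the reverse inequality. Thus
$$w_0(|i|)=w_1(i_1)+\dots+w_p(i_p).\tag{1}$$

Take distinct $j,l\ge1$, and take $r<k_j$ and $s<k_l$. Comparing (1) at $(i_j,i_l)=(r+1,s)$ and $(r,s+1)$ gives
$$w_j(r+1)-w_j(r)=w_l(s+1)-w_l(s).$$
Since $p\ge2$, all increments of $w_1,\dots,w_p$ have a common value $d$. By (1), so do those of $w_0$. ∎

**Lemma 4.**

*(i) Let $\lambda:\mathbb C^*\to G$ be nontrivial and fix $A$. There is an integer $d>0$ such that, in any eigenbases ordered by nondecreasing weight, $\lambda(t)e^j_r=t^{d(r-k_j/2)}e^j_r$. Hence $\lambda(t)$ acts on the coefficients of every tensor by*
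$$a_{s,i}\longmapsto t^{d(s-|i|)}a_{s,i}.\tag{2}$$

*(ii) Let $N\in\operatorname{Lie}G$ be nonzero and nilpotent, and suppose that $\exp(tN)$ fixes $A$ for all $t$. Then $N$ has a single Jordan block on each $E_j$.*

*Proof.* Let $g(t)$ be $\lambda(t)$ or $\exp(tN)$. For $v\neq0$, define $\deg v$ to be the highest exponent of $t$ in the vector-valued Laurent polynomial $g(t)v$. We have
$$g(t)(v_1\cdots v_p)=(g(t)v_1)\cdots(g(t)v_p).$$
The product of the leading coefficients on the right is nonzero, so $\deg$ is additive.

In case (i), this is the degree attached to eigenbases with their usual weights. Apply Lemma 3. The weights on $E_j$ sum to zero, so $w_j(r)=d(r-k_j/2)$. Since $\lambda$ is nontrivial, $d>0$.

In case (ii), $\deg v=\max\{r:N^rv\ne0\}$. Choose Jordan bases and weight each basis vector by its degree. The space $\ker N^{r+1}$ is spanned by the basis vectors of weight at most $r$, so $\deg$ is the degree attached to these weighted bases. Lemma 3 applies, with $w_j(0)=0$. Some weight is positive because $N\ne0$, so $d>0$. The weight $0$ thus occurs exactly once in each $E_j$. This says that the kernel of $N$ on $E_j$ is a line. ∎

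## 3. Proof of Theorem 1

If $gA=cA$, then $c$ is a root of unity by (F1). So the connected group $H$ fixes $A$ itself.

Given bases of the $E_j$, define $\lambda_0(t)e^j_r=t^{2r-k_j}e^j_r$. This one-parameter subgroup acts by (2) with $d=2$. Its image is the diagonal torus of a principal $SL_2$.

**Part (a).** If $A$ is triangular in some bases, then $\lambda_0(t)A$ converges as $t\to\infty$. So $[A]$ is not stable.

Conversely, suppose $A_\infty=\lim_{t\to\infty}\lambda(t)A$ exists, with $\lambda$ nontrivial. Then $\lambda$ fixes $A_\infty$, and $\operatorname{Det}A_\infty=\operatorname{Det}A\ne0$. Lemma 4(i), applied to $A_\infty$, shows that $\lambda$ acts by (2) with $d>0$. Convergence of $\lambda(t)A$ now means that $a_{s,i}=0$ for $s>|i|$.

**Part (b).** A diagonal tensor is fixed by $\lambda_0$. Conversely, if a nontrivial $\lambda$ fixes $A$, then $A$ is diagonal by (2).

**Part (c).** Let $B=T\ltimes U$ be a Borel subgroup of $H$.

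*Step 1: $\dim T\le1$ and $\dim U\le1$.* Take two vectors of a $T$-eigenbasis of $E_1$. If $\dim T\ge2$, some nontrivial one-parameter subgroup of $T$ has the same weight on both. This contradicts Lemma 4(i).

Next take a basis $u_0,u_1,\dots$ of $E_1$ in which $\operatorname{Lie}U$ is strictly upper triangular. Every $N\in\operatorname{Lie}U$ satisfies $Nu_0=0$ and $Nu_1\in\mathbb Cu_0$. If $\dim U\ge2$, some $N\ne0$ kills both vectors. This contradicts Lemma 4(ii).

By (F3), $\dim H\le3$. If $A$ is an identity, then $H$ contains a principal $SL_2$, and therefore equals it.

*Step 2: if $T$ or $U$ is trivial, then $H$ is trivial, $\mathbb C^*$ or $\mathbb C$, and lies in a principal $SL_2$.* The first assertion follows from $H=B$. If $H\cong\mathbb C^*$, Lemma 4(i) shows that $H$ is the image of $\lambda_0$ in suitable bases. If $H=\exp(\mathbb CN)$ with $N\neq 0$, Lemma 4(ii) identifies each $E_j$ with the polynomials in $x$ of degree at most $k_j$, with $N=d/dx$. Then $H$ is the group of translations in a principal $SL_2$.

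*Step 3: if $T$ and $U$ are both nontrivial, then $A$ is an identity.* Write $T=\lambda(\mathbb C^*)$ and $U=\exp(\mathbb CN)$. Since $T$ normalizes $U$, we have $\lambda(t)N\lambda(t)^{-1}=t^{-m}N$ for some integer $m$. Replacing $\lambda$ by its inverse if necessary, assume $m\ge0$.

By Lemma 4(ii), each $E_j$ contains a $\lambda$-eigenvector $e^j_{k_j}$ not killed by $N^{k_j}$. Complete it to a basis by the rule
$$Ne^j_r=r\,e^j_{r-1}.$$
These are eigenbases ordered by nondecreasing weight. By Lemma 4(i), $A$ is diagonal in them:
$$e^1_{i_1}\cdots e^p_{i_p}=c_i\,e^0_{|i|}.$$
Apply $\exp(tN)$ to this equation. The leading term of $\exp(tN)e^j_r$ is $t^re^j_0$, so the coefficient of $t^{|i|}$ gives
$$e^1_0\cdots e^p_0=c_i\,e^0_0.$$
Thus all the $c_i$ equal one nonzero constant. Rescaling the basis of $E_0$ makes this constant $1$, so $A$ is an identity. ∎

## 4. Steiner bundles and unstable hyperplanes

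Let $p=2$. Write a nondegenerate tensor as $A:E\times F\to M$, where the three spaces have dimensions $n+1$, $k$ and $n+k$, with $n\ge1$ and $k\ge2$. Its *Steiner bundle* $S$, on the space $\mathbb P(E)$ of lines in $E$, is defined by
$$0\to F\otimes\mathcal O(-1)\to M\otimes\mathcal O\to S\to0.$$
*Schwarzenberger bundles* are those defined by identities.

The sequence is recovered from $S$, since its surjection is the evaluation map on $H^0(S)=M$. Hence the symmetry group $\{g\in SL(E):g^*S\cong S\}$ is the projection of the stabilizer of $[A]$. By Theorem 1(c), its identity component lies in the image of an irreducible representation $SL_2\to SL(E)$. It equals that image if $S$ is Schwarzenberger, and is otherwise trivial, $\mathbb C$ or $\mathbb C^*$. This recovers [AO, Theorems 5.9 and 6.14].

Lemma 2 gives $EF=M$, so $M^*\subset E^*\otimes F^*$. A hyperplane $\{\xi=0\}$ is *unstable* if the restriction of $S^*$ to it has a nonzero section. Such a section is an element of $M^*$ that annihilates $(\ker\xi)F$, that is, an element of $M^*$ of the form $\xi\otimes\eta$. As in [AO], the *scheme of unstable hyperplanes* $W(S)\subset\mathbb P(E^*)$ is defined by the $k\times k$ minors of
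$$b_\xi:F^*\to(E^*\otimes F^*)/M^*,\qquad\eta\mapsto\xi\otimes\eta.$$
Its length is taken to be infinite if its dimension is positive.

**Theorem 5** ([AO, Theorems 3.10, 5.3, 5.13 and Corollary 5.11], extending [DK] and [V1]).

*(a) Any set of at most $n+1$ distinct unstable hyperplanes is linearly independent.*

*(b) Let $\mathcal H$ be a set of $n+k+1$ hyperplanes in general position. Then $\mathcal H\subset W(S)$ if and only if $S\cong\Omega^1(\log\mathcal H)$.*

*(c) $W(S)$ has length at least $n+k+2$ if and only if $S$ is Schwarzenberger. In that case its support is a rational normal curve.*

For (b) only, we use the standard presentation of logarithmic bundles [DK, §3]. If $\mathcal H$ has equations $\xi_i$, then $\Omega^1(\log\mathcal H)$ is the Steiner bundle of
$$E\times\Big\{a:\sum a_i\xi_i=0\Big\}\to\Big\{x:\sum x_i=0\Big\},\qquad(e,a)\mapsto(a_i\xi_i(e))_i,\tag{3}$$
where $a,x\in\mathbb C^{n+k+1}$.

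We prove Theorem 5 by realizing $A$ as multiplication of functions on a finite subscheme of $W(S)$. For reduced subschemes, this is close to the Vosper theorem for codes of Mirandola and Zémor [MZ]. The duality used for (c) is in the spirit of the Gale transform [EP]. The argument treats nonreduced subschemes at the same time, and replaces the induction and the explicit determinants of [AO].

### Multiplication in a finite algebra

Let $\Gamma=\operatorname{Spec}R\subset W(S)$ be a nonempty finite subscheme. Elements of $E$ are linear forms on $\mathbb P(E^*)$. Dividing them by one that vanishes nowhere on $\Gamma$ gives a linear map $\alpha:E\to R$. Its image contains $1$ and generates the algebra $R$.

For $\xi\ne0$, Lemma 2 gives $\dim(\ker\xi)F\ge n+k-1$, so $\dim\ker b_\xi\le1$. Over each local factor of $R$, the matrix $b_\alpha$ therefore has an invertible minor of size $k-1$, while its minors of size $k$ vanish. By Cramer's rule it has a kernel vector with an invertible coordinate.

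Together these vectors give $\beta\in F^*\otimes R$, nonzero at every point of $\Gamma$, such that $\gamma:=\alpha\otimes\beta$ lies in $M^*\otimes R$. For general $f$ the element $\beta(f)$ is a unit, and we divide $\beta$ and $\gamma$ by it. We obtain linear maps $\alpha,\beta,\gamma$ from $E,F,M$ to $R$ with
$$\gamma(ef)=\alpha(e)\beta(f),\qquad1\in\alpha(E)\cap\beta(F).$$

**Lemma 6.** *For every quotient algebra $Q$ of $R$, each of the induced maps from $E$, $F$ and $M$ to $Q$ is injective or surjective.*

*Proof.* Bars denote images in $Q$. The space $\bar M=\bar E\bar F$ contains $\bar E$ and $\bar F$.

Suppose $F\to Q$ has kernel $K\ne0$. Then $M\to Q$ kills $EK$, which has dimension at least $n+\dim K$ by Lemma 2. So
$$\dim\bar M\le k-\dim K=\dim\bar F,$$
and hence $\bar E\bar F=\bar F$. Since $\bar E$ generates $Q$ and $1\in\bar F$, we get $\bar F=Q$. This proves the claim for $F$.

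In particular, $F$ surjects onto every quotient of dimension at most $2$. Thus $\beta(F)$ separates points and tangent vectors of $\Gamma$, and so generates $R$. We can now exchange $E$ and $F$ in the preceding paragraph, which proves the claim for $E$.

A finite-dimensional commutative $\mathbb C$-algebra has quotients of every smaller dimension. For $M$ it therefore suffices to prove surjectivity when $\dim Q\le n+k$. If $\dim Q\le n+1$, then already $\bar E=Q$.

Otherwise, choose an ideal $J\subset Q$ of codimension $n$, and a nonzero $e\in E$ with $\bar e\in J$. The map $E\to Q/\bar eQ$ is not injective, so it is surjective. The module $\bar eQ\cong Q/\operatorname{Ann}(\bar e)$ has dimension at most $\dim J\le k$, so the claim for $F$ gives $\bar eQ=\bar e\bar F$. Hence $Q=\bar E+\bar e\bar F\subset\bar M$. ∎

### Proof of Theorem 5

**(a)** Let $\Gamma$ consist of the given points. By Lemma 6, $E\to R$ is surjective, which is the required independence.

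**(b)** Suppose $\mathcal H\subset W(S)$, and take $\Gamma=\mathcal H$. Then $R=\mathbb C^{n+k+1}$, and the components $\xi_i$ of $\alpha$ are equations of the hyperplanes.

By Lemma 6, $\beta$ and $\gamma$ are injective, so $\gamma(M)$ is a hyperplane $\sum c_ix_i=0$. Every $c_i$ is nonzero, because $M$ surjects onto any $n+k$ of the coordinates. After multiplying $\beta$ and $\gamma$ by the unit $(c_i)$, we have $\gamma(M)=\{\sum x_i=0\}$. Then $\beta(F)$ lies in the space of linear relations among the $\xi_i$. Both spaces have dimension $k$, so $A$ is the tensor (3).

Conversely, for the tensor (3), the functional $x_i\in M^*$ is the nonzero tensor $\xi_i\otimes a_i$. So every hyperplane of $\mathcal H$ is unstable.

**(c)** Suppose $W(S)$ has length at least $n+k+2$, and choose $\Gamma$ of length exactly $n+k+2$. By Lemma 6 we may regard $E,F\subset M$ as subspaces of $R$. The annihilator $M^\perp\subset R^*$ has dimension $2$. Let $\ell_0,\ell_1$ be a basis of it.

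Make $R^*$ an $R$-module by $(x\ell)(y)=\ell(xy)$. Then
$$x\ell\ne0\qquad\text{for all nonzero }x\in M\text{ and nonzero }\ell\in M^\perp.\tag{4}$$
Indeed, if $x\ell=0$, then $\ell$ descends to $R/xR$. The map $M\to R/xR$ kills $x$ and has image in $\ker\ell$, contrary to Lemma 6.

For $e\in E$, both $e\ell_0$ and $e\ell_1$ lie in $F^\perp$, which has dimension $n+2$. The system
$$e_{i+1}\ell_0=e_i\ell_1\qquad(0\le i<n)$$
thus imposes at most $n(n+2)<(n+1)^2$ linear conditions on $(e_0,\dots,e_n)\in E^{n+1}$. Take a nonzero solution. By (4), $e_0\ne0$.

The $e_i$ form a basis of $E$. If not, then $e_r\in L:=\langle e_0,\dots,e_{r-1}\rangle$ for some $r\ge1$, and so $L\ell_1\subset L\ell_0$. By (4), the equation $e\ell_1=\tau(e)\ell_0$ defines an endomorphism $\tau$ of $L$. An eigenvector $e$ of $\tau$, with eigenvalue $c$, satisfies $e(\ell_1-c\ell_0)=0$. This contradicts (4).

In the same way, $F$ has a basis $f_0,\dots,f_{k-1}$ with $f_{j+1}\ell_0=f_j\ell_1$. Now
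$$(e_{i+1}f_j-e_if_{j+1})\ell_0=e_if_j\ell_1-e_if_j\ell_1=0.$$
By (4), $e_if_j$ depends only on $i+j$. The resulting $n+k$ products span $M$, so they form a basis. Thus $A$ is an identity.

Conversely, let $A$ be an identity. In coordinates, $\xi\otimes\eta\in M^*$ means that $\xi(e_i)\eta(f_j)$ depends only on $i+j$. If $\eta\ne0$, choose $j$ with $(s,t):=(\eta(f_j),\eta(f_{j+1}))\ne(0,0)$. Then $s\,\xi(e_{i+1})=t\,\xi(e_i)$ for all $i$, so $\xi$ is proportional to $(s^{n-i}t^i)_i$. Every such $\xi$ occurs, with $\eta=(s^{k-1-j}t^j)_j$. So the support of $W(S)$ is a rational normal curve. ∎

## 5. All cases of Theorem 1(c) occur

Take $p=2$ and $k_1=k_2=2$. Identities give a principal $SL_2$.

In the next two examples, $E_j$ is the space of polynomials in $x$ of degree at most $k_j$, and nondegeneracy is clear from leading terms. We use the following consequence of Step 3 in §3. If an identity is fixed by $\lambda_0$, or by translations, then it becomes ordinary multiplication after a change of bases commuting with that group. To see this, choose the Borel subgroup to contain the given group. In the torus case, note that reversing all the bases preserves the multiplication table.

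**The group $\mathbb C^*$.** Let $A(x^i,x^j)=c_{ij}x^{i+j}$, with $c_{01}=2$ and all other $c_{ij}=1$. This tensor is fixed by $\lambda_0$. If it were an identity, we could write $c_{ij}=u_iv_jz_{i+j}$. That would force $c_{01}c_{12}c_{20}=c_{10}c_{21}c_{02}$, which is false. So $H\cong\mathbb C^*$.

**The group $\mathbb C$.** Let $A(f,g)=fg+f''g'$. This tensor is fixed by translations. Operators commuting with translations are polynomials in $d/dx$. So if $A$ were an identity, we would have
$$1+s^2t\equiv u(s)\,v(t)\,z(s+t)\pmod{s^3,\,t^3}$$
for polynomials $u,v,z$ with constant term $1$. In the logarithm of the right side, $s^2t$ and $st^2$ have equal coefficients. The logarithm of the left side is $s^2t$, a contradiction. So $H\cong\mathbb C$.

**The trivial group.** Take the tensor (3) for six lines in general position whose dual points do not lie on a conic. By Theorem 5, $W(S)$ is finite and contains these lines. The connected group $H$ fixes each of them, so it acts trivially on $\mathbb P(E)$. Since $H$ lies in a principal $SL_2$, it is trivial.
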